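\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\DeclareMathOperator{\sign}{sign}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Hikami's Formula for the Quantum Invariant of the Brieskorn Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hikami's theorem that the Witten--Reshetikhin--Turaev SU(2) invariant of $\Sigma(p_1,p_2,p_3)$ is a limiting value of an Eichler integral. A generating function of the Eichler integral is written as a sum over the color of the central component of the surgery link, with one factor for each exceptional fiber. At $z=1$ this expression is the surgery formula itself. The proof needs neither the Lawrence--Rozansky formula, nor a separate vanishing lemma for Gauss sums, nor the asymptotic theory of $L$-functions. We also derive the exact asymptotic expansion of the invariant from a Gaussian integral of the same generating function.
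\end{abstract}

\maketitle

\section{Introduction}

Witten~\cite{Witten} attached an invariant to a closed oriented 3-manifold $\mathcal{M}$ by means of the Chern--Simons path integral. Reshetikhin and Turaev~\cite{RT} gave it a rigorous meaning as a finite sum $\tau_N(\mathcal{M})$ read off from a surgery link. The path integral predicts that the large $N$ behavior of this Witten--Reshetikhin--Turaev (WRT) invariant is governed by the flat connections on $\mathcal{M}$~\cite{Witten,FG}.

Our subject is the Brieskorn homology sphere $\Sigma(p_1,p_2,p_3)$, where $p_j\geq 2$ are pairwise coprime. We put $P=p_1p_2p_3$, and choose integers $q_j$ with
\begin{equation}\label{pq}
 \frac{q_1}{p_1}+\frac{q_2}{p_2}+\frac{q_3}{p_3}=\frac{1}{P}.
\end{equation}
The manifold is obtained by surgery on an unknot and three of its meridians, with coefficients $0$ and $p_j/q_j$ respectively.

Lawrence and Zagier~\cite{LZ} found that the WRT invariant of $\Sigma(2,3,5)$ is a limiting value of the Eichler integral of a modular form of weight $3/2$. Hikami~\cite{Hikami} extended this to every $\Sigma(p_1,p_2,p_3)$, and deduced the asymptotic expansion in $N$. Generalizations to Seifert and plumbed manifolds are given in Refs.~\cite{FIMT,AM,MaTe,Mu1,Mu2,MuTe,AHLMSS}.

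The proofs in Refs.~\cite{Hikami,FIMT,MuTe} have three steps.
\begin{enumerate}
\item The surgery formula is transformed into the Lawrence--Rozansky sum~\cite{LR}, which runs over residues modulo $2PN$ with the multiples of $N$ left out.
\item The Abel sum of the Eichler integral is transformed into a similar sum in which the multiples of $N$ are present. These terms lie at poles, and their total must be shown to vanish. Ref.~\cite{FIMT} does so by Gauss sum reciprocity and a lemma proved in an appendix. Ref.~\cite{MuTe} uses the Chinese remainder theorem for an enlarged modulus, together with a symmetry in signs.
\item The Abel sum is compared with the radial limit by means of $L$-functions or the Euler--Maclaurin formula.
\end{enumerate}
We shall see that the work in (1) and (2) can be dispensed with if the surgery formula is left as a product over the three fibers. The Abel sum factorizes in the same way, so the two sides can be compared term by term. The terms at the poles then drop out on inspection, since a triple zero stands over a simple one. Step (3) reduces to Taylor's formula of first order.

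What we contribute is this shortcut; the ingredients have earlier sources. The product form of the surgery formula is found in Refs.~\cite{FG,Roz}. The expansion by a Gauss sum comes from Refs.~\cite{LZ,Hikami}, and the Chinese remainder theorem is used for these sums in Refs.~\cite{LR,Hikami,MuTe}. Closest to our argument is the work of Y.~Murakami~\cite{Mu1,Mu2}, to whom we owe the idea of proving that a rational function is regular at one point. For plumbed manifolds he proves this by an induction which prunes the plumbing tree, and eq.~\eqref{key} below may be viewed as a closed form of that process for a star. The contour integral of section~\ref{sec:asymptotics} is of a known type~\cite{LR,GMP,AM,HLSS}.

The plan is as follows. In section~\ref{sec:surgery} we recall the surgery formula and sum over the colors of the meridians. Section~\ref{sec:Eichler} contains two elementary facts on generating functions. Hikami's theorem is proved in section~\ref{sec:main}, and his asymptotic expansion in section~\ref{sec:asymptotics}. We close with a few comments.

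\section{The Surgery Formula for the Brieskorn Homology Spheres}
\label{sec:surgery}

Let $N\geq 2$. We start from the same standard formulae as Ref.~\cite{Hikami}. The matrices
\[
 \rho(S)_{k,l}=\sqrt{\frac{2}{N}}\,\sin\frac{\pi kl}{N},
 \qquad
 \rho(T)_{k,l}=\ee^{\frac{\pi\ii}{2N}k^2-\frac{\pi\ii}{4}}\,\delta_{k,l}
 \qquad (1\leq k,l\leq N-1)
\]
define a representation of $PSL(2;\Z)$, where $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $V=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c>0$ one has~\cite{Jeffrey}
\begin{equation}\label{Jeffrey}
 \rho(V)_{k,1}
 =\frac{-\ii}{\sqrt{2Nc}}\;
 \ee^{-\frac{\pi\ii}{4}\Phi(V)+\frac{\pi\ii d}{2Nc}}
 \sum_{\substack{n \bmod 2Nc\\ n\equiv k \bmod 2N}}
 \ee^{\frac{\pi\ii a}{2Nc}n^2}
 \Bigl(\ee^{\frac{\pi\ii n}{Nc}}-\ee^{-\frac{\pi\ii n}{Nc}}\Bigr).
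\end{equation}
Here $\Phi(V)=\Phi(-V)=\frac{a+d}{c}-12\,s(a,c)$ is the Rademacher function, and $s(a,c)$ is the Dedekind sum. The latter is odd in $a$, and is unchanged when $a$ is inverted modulo $c$. Moreover $\Phi(S)=0$ and $\Phi(SV)=\Phi(V)-3\sign(ac)$; see Ref.~\cite{RG}.

Choose $U_j=\left(\begin{smallmatrix}p_j&r_j\\q_j&*\end{smallmatrix}\right)\in SL(2;\Z)$. With the normalization $\tau_N(S^3)=1$, the rational surgery formula~\cite{RT,Jeffrey} for $\Sigma(p_1,p_2,p_3)$ reads
\begin{equation}\label{surgery}
 \tau_N
 =\ee^{\frac{\pi\ii}{4}\frac{N-2}{N}\Theta}
 \sum_{k,k_1,k_2,k_3=1}^{N-1}
 \frac{\prod_{j=1}^3\sin(\pi kk_j/N)}{\sin(\pi/N)\,\sin^2(\pi k/N)}\;
 \rho(S)_{k,1}\prod_{j=1}^3\rho(U_j)_{k_j,1}.
\end{equation}
The fraction is the colored Jones polynomial of the surgery link, and $\Theta=\sum_j\Phi(U_j)-3\sign(\mathbf{L})$. By eq.~\eqref{pq} the linking matrix $\mathbf{L}$ has signature $\sum_j\sign(q_j)-1$.

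It is convenient to work with
\begin{equation}
 W_N=\ee^{\frac{2\pi\ii}{N}(\frac{\phi}{4}-\frac12)}
 \bigl(\ee^{\frac{2\pi\ii}{N}}-1\bigr)\,\tau_N\bigl(\Sigma(p_1,p_2,p_3)\bigr),
 \qquad
 \phi=3-\frac1P+12\sum_{j=1}^3 s(P/p_j,p_j).
\end{equation}
We set $\omega=\ee^{\frac{\pi\ii}{PN}}$, and recall the classical Gauss sum
\begin{equation}
 G=\sum_{n \bmod 2PN}\ee^{-\frac{\pi\ii}{2PN}n^2}=\sqrt{2PN}\;\ee^{-\pi\ii/4}.
\end{equation}
To the $j$-th fiber we attach the Laurent polynomial
\begin{equation}\label{defA}
 A_j(k,z)=
 \sum_{\substack{n \bmod 2Np_j\\ n\equiv k \bmod 2N}}
 \ee^{-\frac{\pi\ii q_j}{2Np_j}n^2}
 \Bigl((\omega^n z)^{P/p_j}-(\omega^n z)^{-P/p_j}\Bigr).
\end{equation}
It depends only on $k$ modulo $2N$. Changing $n$ into $-n$, we see that
\begin{equation}\label{odd}
 A_j(-k,1)=-A_j(k,1),
 \qquad\text{and hence}\qquad
 A_j(0,1)=A_j(N,1)=0 .
\end{equation}

\begin{prop}\label{prop:surgery}
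We have
\begin{equation}\label{WA}
 W_N=\frac1G\sum_{k=1}^{N-1}
 \frac{A_1(k,1)\,A_2(k,1)\,A_3(k,1)}{\ee^{\pi\ii k/N}-\ee^{-\pi\ii k/N}} .
\end{equation}
\end{prop}

\begin{proof}
The sum over $k_j$ in eq.~\eqref{surgery} is the matrix product $\rho(S)\rho(U_j)=\rho(V_j)$, up to a factor $\sqrt{N/2}$, where $V_j=SU_j=\left(\begin{smallmatrix}-q_j&*\\p_j&r_j\end{smallmatrix}\right)$. Thus
\[
 \tau_N=\ee^{\frac{\pi\ii}{4}\frac{N-2}{N}\Theta}\,
 \frac{N}{2\sin(\pi/N)}\sum_{k=1}^{N-1}
 \frac{\prod_j\rho(V_j)_{k,1}}{\sin(\pi k/N)} .
\]
Since $q_jP/p_j\equiv1 \pmod{p_j}$, the properties of $\Phi$ and $s$ give
$\Theta=3+\sum_j\Phi(V_j)=\phi+\sum_j r_j/p_j$. So eq.~\eqref{Jeffrey} yields
\[
 \prod_j\rho(V_j)_{k,1}
 =\frac{\ii}{2N\sqrt{2PN}}\;
 \ee^{-\frac{\pi\ii}{4}(\Theta-3)+\frac{\pi\ii}{2N}(\Theta-\phi)}
 \prod_jA_j(k,1).
\]
On substitution $\Theta$ cancels, and eq.~\eqref{WA} remains.
\end{proof}

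\section{The Eichler Integral and Its Generating Function}
\label{sec:Eichler}

Let $\ell=(\ell_1,\ell_2,\ell_3)$ be a triple of integers with $0<\ell_j<p_j$. For $\eps\in\{\pm1\}^3$ we put
\[
 m_\ell(\eps)=P\Bigl(1+\sum_{j=1}^3\eps_j\frac{\ell_j}{p_j}\Bigr),
 \qquad
 \chi^\ell(n)=-\sum_{\eps\,:\;m_\ell(\eps)\equiv n \bmod 2P}\eps_1\eps_2\eps_3 .
\]
No $p_j$ divides $m_\ell(\eps)$, and $m_\ell(-\eps)=2P-m_\ell(\eps)$. In particular $\chi^\ell$ is odd, with period $2P$. The Eichler integral of Ref.~\cite{Hikami} is the series
\begin{equation}
 \widetilde\Phi^{\ell}(\tau)=\sum_{n=0}^\infty\chi^\ell(n)\,\ee^{\frac{\pi\ii}{2P}n^2\tau}
 \qquad(\operatorname{Im}\tau>0).
\end{equation}
It is associated with the theta series $\frac12\sum_{n\in\Z} n\chi^\ell(n)\,\ee^{\frac{\pi\ii}{2P}n^2\tau}$ of weight $3/2$, whose modularity will play no role here.

\begin{prop}\label{prop:generating}
For $0<|z|<1$ we have
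\begin{equation}\label{generating}
 \frac{\prod_{j=1}^3\bigl(z^{P\ell_j/p_j}-z^{-P\ell_j/p_j}\bigr)}{z^P-z^{-P}}
 =\sum_{n=0}^\infty\chi^\ell(n)z^n
 +\sum_{\eps\,:\;m_\ell(\eps)>2P}\eps_1\eps_2\eps_3
 \bigl(z^{m_\ell(\eps)-2P}+z^{2P-m_\ell(\eps)}\bigr).
\end{equation}
\end{prop}

\begin{proof}
The left hand side is $-\sum_\eps\eps_1\eps_2\eps_3\sum_{k\geq0}z^{m_\ell(\eps)+2Pk}$, where $-2P<m_\ell(\eps)<4P$. If $0<m_\ell(\eps)<2P$, the progression for $\eps$ consists of all positive members of its residue class. If $m_\ell(\eps)>2P$, it misses $m_\ell(\eps)-2P$, while the progression for $-\eps$ has the extra member $2P-m_\ell(\eps)$.
\end{proof}

For $\ell=(1,1,1)$ we drop the superscript, and write the left hand side of eq.~\eqref{generating} as $g(z)=\sum_n c(n)z^n$. The condition $\sum_j 1/p_j<1$ fails only for $\{p_1,p_2,p_3\}=\{2,3,5\}$. Put $\delta=1$ in that case and $\delta=0$ otherwise. Then
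\begin{gather}
 g(z)=\sum_{n=0}^\infty\chi(n)z^n+\delta\,(z+z^{-1}),\label{gchi}\\
 \Psi(\tau):=\sum_n c(n)\,\ee^{\frac{\pi\ii}{2P}n^2\tau}
 =\widetilde\Phi(\tau)+2\,\delta\,\ee^{\pi\ii\tau/60}.\label{Psi}
\end{gather}

Limiting values will be computed from generating functions by the following form of summation by parts.

\begin{prop}\label{prop:Abel}
Let $F(z)=\sum_{n\geq n_0}a(n)z^n$ be a rational function whose poles in $\mathbb{C}\setminus\{0\}$ are simple, lie on the unit circle, and differ from $1$. Then
\[
 \sum_n a(n)\,\ee^{-tn^2}\longrightarrow F(1)
\]
as $t\to0$ in any sector $|t|\leq K\operatorname{Re}t$.
\end{prop}

\begin{proof}
Write $F(z)=F(1)+F'(1)(z-1)+(z-1)^2\sum_n b(n)z^n$. The last series is a rational function of the same kind as $F$, so by partial fractions $b(n)$ is bounded. Replacing $z^n$ by $f(n)$, where $f(x)=\ee^{-tx^2}$, we obtain
\[
 \sum_n a(n)f(n)=F(1)+F'(1)(\ee^{-t}-1)+\sum_n b(n)\bigl(f(n+2)-2f(n+1)+f(n)\bigr).
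\]
The last sum is at most $\sup_n|b(n)|\int_\R|f''(x)|\,\dd x=O(|t|^{1/2})$ in absolute value.
\end{proof}

\section{The WRT Invariant as a Limit of the Eichler Integral}
\label{sec:main}

We can now prove the main result of Ref.~\cite{Hikami}. The case of the Poincar\'e sphere, due to Ref.~\cite{LZ}, needs no separate treatment.

\begin{theorem}[\cite{Hikami,LZ}]\label{thm:main}
The Eichler integral $\widetilde\Phi=\widetilde\Phi^{(1,1,1)}$ has a non-tangential limit $\widetilde\Phi(1/N)$ at $\tau=1/N$, and
\begin{equation}\label{main}
 \ee^{\frac{2\pi\ii}{N}(\frac{\phi}{4}-\frac12)}
 \bigl(\ee^{\frac{2\pi\ii}{N}}-1\bigr)\,\tau_N\bigl(\Sigma(p_1,p_2,p_3)\bigr)
 =\frac12\,\widetilde\Phi(1/N)+\delta\,\ee^{\frac{\pi\ii}{60N}} .
\end{equation}
\end{theorem}

\begin{proof}
Consider $F(z)=\sum_\nu c(\nu)\,\ee^{\frac{\pi\ii}{2PN}\nu^2}z^\nu$. Completing the square gives
\[
 \ee^{\frac{\pi\ii}{2PN}\nu^2}=\frac1G\sum_{n \bmod 2PN}\ee^{-\frac{\pi\ii}{2PN}n^2}\,\omega^{n\nu},
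 \qquad\text{so that}\qquad
 F(z)=\frac1G\sum_{n \bmod 2PN}\ee^{-\frac{\pi\ii}{2PN}n^2}\,g(\omega^n z).
\]
Write $n=k+2Nm$, with $0\leq k<2N$ and $m$ modulo $P$. The denominator of $g(\omega^nz)$ does not depend on $m$. By eq.~\eqref{pq} we have $\ee^{-\frac{\pi\ii}{2PN}n^2}=\prod_j\ee^{-\frac{\pi\ii q_j}{2Np_j}n^2}$, so the rest of the summand is the product of the three summands in eq.~\eqref{defA}. The $j$-th of these depends only on $m$ modulo $p_j$. By the Chinese remainder theorem,
\begin{equation}\label{key}
 F(z)=\frac1G\sum_{k=0}^{2N-1}
 \frac{A_1(k,z)\,A_2(k,z)\,A_3(k,z)}{\ee^{\pi\ii k/N}z^P-\ee^{-\pi\ii k/N}z^{-P}} .
\end{equation}
Now let $z\to1$, and use eq.~\eqref{odd}. For $k=0$ and $k=N$ the denominator has a simple zero and each of the three factors above it vanishes, so these terms tend to $0$. The other terms are regular, and $k$ and $2N-k$ contribute equally. Hence $F$ is regular at $z=1$, and $F(1)=2W_N$ by Prop.~\ref{prop:surgery}.

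The poles of $F$ in $\mathbb{C}\setminus\{0\}$ are simple and lie on the unit circle. Prop.~\ref{prop:Abel} with $t=-\frac{\pi\ii}{2P}(\tau-\frac1N)$ therefore shows that $\Psi(\tau)\to2W_N$ as $\tau\to1/N$ non-tangentially. In view of eq.~\eqref{Psi} this is eq.~\eqref{main}.
\end{proof}

The finite expression for the limit given in Ref.~\cite{Hikami} follows at once. The function $C(n)=\chi(n)\,\ee^{\frac{\pi\ii}{2PN}n^2}$ is odd with period $M=2PN$. Its generating function $(1-z^M)^{-1}\sum_{n=0}^{M-1}C(n)z^n$ is regular at $z=1$ by the above, and l'H\^opital's rule gives
\begin{equation}\label{finite}
 \widetilde\Phi(1/N)=-\frac1M\sum_{n=0}^{M-1}n\,C(n)
 =\sum_{n=0}^{PN}\chi(n)\Bigl(1-\frac{n}{PN}\Bigr)\ee^{\frac{\pi\ii}{2PN}n^2}.
\end{equation}

\section{Asymptotic Expansion of the WRT Invariant}
\label{sec:asymptotics}

We put
\begin{equation}
 h(x)=g\bigl(\ee^{\pi\ii x/P}\bigr)=-4\,\frac{\prod_j\sin(\pi x/p_j)}{\sin(\pi x)},
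 \qquad
 \sigma(m)=(-1)^m\prod_{j=1}^3\sin\frac{\pi m}{p_j}.
\end{equation}
The function $h$ is even and regular at $0$, and its residue at $m\in\Z$ is $-\frac4\pi\sigma(m)$. It is $O(\ee^{|x|})$ at distance at least $\frac12$ from the non-zero integers.

The oscillating terms of the expansion are indexed by the set $\Delta$ of triples $\ell$ for which $x_j=\ell_j/p_j$ satisfy
\begin{equation}\label{tetra}
 x_1+x_2+x_3>1,\quad
 x_1+x_2-x_3<1,\quad
 x_1-x_2+x_3<1,\quad
 -x_1+x_2+x_3<1 .
\end{equation}
Replacing $\ell_j$ by $p_j-\ell_j$ for two indices $j$ permutes these inequalities. The orbits under these replacements have four elements, because at most one $p_j$ is even. We denote by $\sum'_\ell$ a sum over one triple from each orbit in $\Delta$. With $m_\ell=m_\ell(1,1,1)$, the coefficients will be
\begin{equation}\label{defS}
 \mathbf{S}^\ell=-\sqrt{\frac{32}{P}}\;\sigma(m_\ell)
 =\sqrt{\frac{32}{P}}\;
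 (-1)^{1+P+P\sum_j\frac{1+\ell_j}{p_j}+\sum_{i\neq j}\ell_ip_j}
 \prod_{j=1}^3\sin\frac{\pi P\ell_j}{p_j^2}.
\end{equation}
The second form is the matrix element $\mathbf{S}_{1,1,1}^{\ell_1,\ell_2,\ell_3}$ of Ref.~\cite{Hikami}. It follows from
\begin{equation}\label{sine}
 \sin\frac{\pi m_\ell(\eps)}{p_1}
 =\eps_1\,(-1)^{p_2p_3+\ell_2p_3+\ell_3p_2}\sin\frac{\pi P\ell_1}{p_1^2}
\end{equation}
and the analogous identities for $p_2$ and $p_3$.

\begin{prop}\label{prop:residues}
We have
\begin{equation}\label{residues}
 \lim_{t\searrow0}\sum_{m=1}^\infty\sigma(m)\,\ee^{-\frac{\pi\ii N}{2P}m^2-tm^2}
 =-\sqrt{\frac P8}\;\sideset{}{'}\sum_\ell\mathbf{S}^\ell\,\ee^{-\frac{\pi\ii N}{2P}m_\ell^2}.
\end{equation}
\end{prop}

\begin{proof}
Changing one sign $\eps_j$ alters $m_\ell(\eps)$ by an even integer, and its square by a multiple of $4P$. Together with eq.~\eqref{sine} this shows that, for $m\equiv m_\ell(\eps)\pmod{2P}$,
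\begin{equation}\label{signs}
 \sigma(m)=\eps_1\eps_2\eps_3\,\sigma(m_\ell),
 \qquad
 m^2\equiv m_\ell^2\pmod{4P}.
\end{equation}
The map $\lambda\mapsto P+\sum_j\lambda_jP/p_j$ from $\prod_j\Z/2p_j\Z$ to $\Z/2P\Z$ is onto and four-to-one, and $p_j$ divides the image exactly when it divides $\lambda_j$. So a residue divisible by no $p_j$ equals $m_\ell(\eps)$ for exactly four pairs $(\ell,\eps)$. As $\sigma$ vanishes on the other residues, we get
\[
 \sigma(m)\,\ee^{-\frac{\pi\ii N}{2P}m^2}
 =\frac14\sqrt{\frac{P}{32}}\;\sum_{\text{all }\ell}\mathbf{S}^\ell\,\ee^{-\frac{\pi\ii N}{2P}m_\ell^2}\,\chi^\ell(m).
\]

The left hand side of eq.~\eqref{generating} vanishes at $z=1$. Hence Prop.~\ref{prop:Abel} gives
\[
 \lim_{t\searrow0}\sum_{m=1}^\infty\chi^\ell(m)\,\ee^{-tm^2}
 =-2\sum_{\eps\,:\;\sum_j\eps_jx_j>1}\eps_1\eps_2\eps_3 .
\]
This sum is empty if $\sum_jx_j<1$. Otherwise it contains $\eps=(1,1,1)$. It contains no $\eps$ with two or more minus signs, and at most one with a single minus sign, since two such values of $\sum_j\eps_jx_j$ add up to some $2x_i<2$. The limit is therefore $-2$ for $\ell\in\Delta$, and $0$ for all other $\ell$.

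Finally, moving $\ell$ within its orbit replaces $m_\ell$, modulo $2P$, by $m_\ell(\eps)$ with $\eps_1\eps_2\eps_3=1$. By eq.~\eqref{signs} the four triples of an orbit contribute equally.
\end{proof}

\begin{theorem}\label{thm:exact}
For every $N\geq2$ we have
\begin{equation}\label{exact}
 W_N=\sqrt{\frac N\ii}\;\sideset{}{'}\sum_\ell\mathbf{S}^\ell\,\ee^{-\frac{\pi\ii N}{2P}m_\ell^2}
 +\frac12\sqrt{\frac{N}{2P}}\int_\R\ee^{-\frac{\pi N}{2P}y^2}\,h\bigl(\ee^{-\pi\ii/4}y\bigr)\,\dd y .
\end{equation}
\end{theorem}

\begin{proof}
Let $t>0$, $w=N-\ii t$, and $E(x)=\ee^{-\frac{\pi\ii w}{2P}x^2}$. On the line $\R+\ii$ the series $h(x)=\sum_nc(n)\,\ee^{\pi\ii nx/P}$ converges absolutely and uniformly. Evaluating the Gaussian integrals term by term, we get
\[
 \Psi(1/w)=\sqrt{\frac{\ii w}{2P}}\int_{\R+\ii}E(x)\,h(x)\,\dd x .
\]
We move the contour to the line $\ee^{-\pi\ii/4}\R$, joining the two lines by vertical segments at $\operatorname{Re}x=\pm R$ with $R\in\Z+\frac12$. Note that
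\[
 \log|E(u+\ii v)|=\frac{\pi}{2P}\bigl(2Nuv-t(u^2-v^2)\bigr)
\]
is convex in $v$. At the ends $v=1$ and $v=-u$ of either segment it is at most $-\kappa R^2$, for some $\kappa>0$ and all large $R$. So the segments contribute nothing as $R\to\infty$. The poles crossed lie at the positive integers and are encircled clockwise, whence
\[
 \Psi(1/w)=\sqrt{\frac{\ii w}{2P}}
 \left(\ee^{-\pi\ii/4}\int_\R\ee^{-\frac{\pi w}{2P}y^2}\,h\bigl(\ee^{-\pi\ii/4}y\bigr)\,\dd y
 +8\,\ii\sum_{m=1}^\infty\sigma(m)E(m)\right).
\]
As $t\searrow0$ the point $1/w$ tends non-tangentially to $1/N$, so the left hand side tends to $2W_N$ by Theorem~\ref{thm:main}. Dominated convergence applies to the integral, and Prop.~\ref{prop:residues} to the sum. This gives eq.~\eqref{exact}.
\end{proof}

\begin{coro}[\cite{Hikami,LZ}]\label{coro}
As $N\to\infty$ we have the asymptotic expansion
\begin{equation}
 W_N\simeq
 \sqrt{\frac N\ii}\;\sideset{}{'}\sum_\ell\mathbf{S}^\ell\,
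 \ee^{-\frac{\pi\ii}{2}PN\left(1+\sum_j\frac{\ell_j}{p_j}\right)^2}
 +\delta\,\ee^{\frac{\pi\ii}{60N}}
 +\frac12\sum_{k=0}^\infty\frac{L(-2k,\chi)}{k!}\Bigl(\frac{\pi\ii}{2PN}\Bigr)^k ,
\end{equation}
where, in terms of the Bernoulli polynomials,
\[
 L(-2k,\chi)=-\frac{(2P)^{2k}}{2k+1}\sum_{n=1}^{2P}\chi(n)\,B_{2k+1}\Bigl(\frac{n}{2P}\Bigr).
\]
\end{coro}

\begin{proof}
By eq.~\eqref{gchi} and the generating function of the Bernoulli polynomials, the even function $g(\ee^{-u})$ has the Taylor expansion
\[
 g(\ee^{-u})=\sum_{n=1}^{2P}\frac{\chi(n)\,\ee^{-nu}}{1-\ee^{-2Pu}}+2\,\delta\cosh u
 =\sum_{k=0}^\infty\bigl(L(-2k,\chi)+2\,\delta\bigr)\frac{u^{2k}}{(2k)!}.
\]
In eq.~\eqref{exact} we have $u^2=\ii\pi^2y^2/P^2$, and
\[
 \sqrt{\frac{N}{2P}}\int_\R\ee^{-\frac{\pi N}{2P}y^2}\,\frac{u^{2k}}{(2k)!}\,\dd y
 =\frac1{k!}\Bigl(\frac{\pi\ii}{2PN}\Bigr)^k .
\]
The Taylor remainder after $K$ terms is $O(y^{2K}\ee^{|y|})$ on $\R$, and so contributes $O(N^{-K})$.
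\end{proof}

We check the constants in two examples.
\begin{itemize}
\item $\Sigma(2,3,5)$ with $N=2$. The representation $\rho$ is trivial, so $\tau_2=1$. Since $\phi=\frac{181}{30}$, we have $W_2=2\,\ee^{\pi\ii/120}$. On the other hand eq.~\eqref{finite} gives
\[
 \widetilde\Phi(1/2)=\tfrac1{60}(-59+49+41+31+29+19+11-1)\,\ee^{\pi\ii/120}=2\,\ee^{\pi\ii/120},
\]
in agreement with eq.~\eqref{main}.
\item $\Sigma(2,3,7)$. The orbits in $\Delta$ are those of $(1,1,2)$ and $(1,1,3)$, with $m_\ell=89$ and $95$. The first term of eq.~\eqref{exact} becomes
\[
 -\sqrt{\frac N\ii}\;\frac{2}{\sqrt7}
 \Bigl(\sin\frac{2\pi}{7}\;\ee^{-\frac{25}{84}\pi\ii N}
 +\sin\frac{3\pi}{7}\;\ee^{\frac{47}{84}\pi\ii N}\Bigr),
\]
as found in Ref.~\cite{Hikami}.
\end{itemize}

\section{Discussions}

The Eichler integral and the WRT invariant are linked by the single identity~\eqref{key}. The only facts quoted on the way are the surgery formulae of section~\ref{sec:surgery}, the basic properties of Dedekind sums, and the value of $G$. Gauss sum reciprocity underlies these standard inputs, but we never had to apply it.

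It is worth noting why the poles require an argument. In Ref.~\cite{Hikami} the vanishing of the terms with $N\mid n$ is ascribed to the oddness of $\chi$. Oddness alone is not enough. For $\Sigma(2,3,5)$ the function $\chi$ is also odd, yet for $N=1$ the corresponding terms add up to $-2\,\ee^{\pi\ii/60}$. In eq.~\eqref{key} the vanishing comes from each fiber separately, through eq.~\eqref{odd}. With $r$ exceptional fibers the same factorization places $r$ vanishing factors over a zero of order $r-2$, which accounts for the regularity proved in Refs.~\cite{FIMT,MuTe}.

The terms in Corollary~\ref{coro} are interpreted in Ref.~\cite{Hikami} through the Casson, Chern--Simons and Ohtsuki invariants, the Reidemeister torsion, and the spectral flow. Those interpretations come from comparing the explicit coefficients with known topological formulae, and we have not repeated them.

\end{document}
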